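\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\supp}{supp}
\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\Bc}{\overline{\mathbb{B}}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\de}{\mathrm{d}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\ns}{\nabla_{\!\sigma}}
\newcommand{\ds}{\dive_\sigma}
\newcommand{\Ds}{\Delta_\sigma}

\title[Large deviations for degenerate diffusions]{A large deviation principle for degenerate diffusions with non-smooth drift}
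\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the small noise asymptotics of stochastic differential equations whose noise has arbitrary rank and whose drift lies in the DiPerna--Lions--Ambrosio class, up to a square integrable field along the noise. For initial laws with bounded density we prove the Freidlin--Wentzell large deviation principle in path space and the Stroock--Varadhan support theorem, assuming neither ellipticity nor a bracket condition. The rate function is a relaxation of the classical action which only sees families of paths with bounded density. As an application we obtain the large deviation principle, from every initial point, for the Langevin equation with an arbitrary bounded measurable force.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
We are concerned with the behaviour as $\e\to0$ of the solutions of
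\begin{equation}\label{sde}\tag{SDE}
\begin{cases}
\de X^\e_t=b(t,X^\e_t)\,\de t+\sqrt\e\,\sum_{k=1}^m\sigma_k(X^\e_t)\circ\de W^k_t,& t\in(0,T),\\
X^\e_0\sim\bar p(x)\,\de x.
\end{cases}
\end{equation}
Here $b:[0,T]\times\R^d\to\R^d$ is a Borel drift, $\bar p$ is a probability density, $W$ is an $m$-dimensional Brownian motion, and the stochastic integral is in the sense of Stratonovich. The vector fields $\sigma_k$ are smooth and bounded with all their derivatives. They are the columns of a matrix $\sigma$, whose rank is arbitrary.

For Lipschitz drifts, two classical theorems describe the law of $X^\e$ on $\C:=C([0,T];\R^d)$ in terms of the action
\begin{equation}\label{action}
S(\omega):=\inf\Big\{\frac12\int_0^T|u_t|^2\,\de t:\ \dot\omega_t=b(t,\omega_t)+\sigma(\omega_t)u_t\ \text{ for a.e. }t\Big\},
\end{equation}
where $S(\omega)=\infty$ if $\omega$ is not absolutely continuous or no such $u$ exists. By the theorem of Freidlin and Wentzell \cite{FW}, the probability of following a path $\omega$ is of order $e^{-S(\omega)/\e}$. By the theorem of Stroock and Varadhan \cite{SV}, the support of the law is the closure of the set of paths of finite action. In both statements the paths start in $\supp\bar p$.

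The equation itself can be solved under far weaker assumptions. The theory of DiPerna--Lions \cite{DPL} and Ambrosio \cite{Am} for Sobolev and $BV$ vector fields was extended to degenerate diffusions by Figalli \cite{F08} and by Le Bris and Lions \cite{LBL}. In this setting the drift is defined only almost everywhere, so \eqref{action} has no meaning on an individual path. Moreover, the stability estimates of the theory discard small sets of trajectories, and these sets may carry the rare events. We address the question of whether the two classical theorems survive, and with which action.

\subsection{Regular solutions and large deviations}
Set $Q:=[0,T]\times\R^d$. We work under the following hypotheses.

\medskip
\noindent\fbox{\begin{minipage}{0.96\textwidth}
\begin{center}\textbf{Assumptions}\end{center}
\begin{enumerate}[label={\rm(A\arabic*)}]
\item\label{A1} $b=b_0+\sigma\beta$, where $b_0\in L^1((0,T);BV_\loc(\R^d;\R^d))$, $\dive b_0\in L^1_\loc(Q)$ and $\beta\in L^2_\loc(Q;\R^m)$;
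\item\label{A2} $\dive b\in L^1_\loc(Q)$ and $(\dive b)^-\in L^1((0,T);L^\infty(\R^d))$;
\item\label{A3} $|b(t,x)|\le\ell(t)(1+|x|)$ for some $\ell\in L^1(0,T)$;
\item\label{A4} $\bar p$ is bounded and compactly supported.
\end{enumerate}
\end{minipage}}
\medskip

For $\beta=0$ these are the usual assumptions of \cite{Am}. They cover, for instance, Hamiltonian systems with a $BV$ force of linear growth in which friction and noise act on some of the momenta only.

A family of \emph{regular solutions} is a family $(X^\e)_{0<\e\le1}$ of weak solutions of \eqref{sde} such that the density of $X^\e_t$ is bounded by a constant $C_0$ independent of $t$ and $\e$. Such families exist by Proposition \ref{existence}, and we shall not need their uniqueness.

The available results on large deviations with irregular drift are of the following kinds.
\begin{itemize}
\item The Lipschitz condition can be relaxed to continuity when the controlled equation in \eqref{action} has unique solutions, see \cite{CF}.
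\item Discontinuous drifts are treated in \cite{BDE,CS} for nondegenerate noise, when the discontinuity lies on a hyperplane.
\item For degenerate equations with coefficients in $W^{1,q}_\loc$, $q>1$, Zhang \cite{Zh} proves a large deviation principle for the whole stochastic flow, seen as an element of a weighted space $L^{2p}(\R^d;\C)$. This does not determine the large deviations of a trajectory, since that topology ignores exponentially small sets of initial points.
\item Singular drifts appear in the small time asymptotics of \cite{CFZ,FZ} and, for kinetic equations, of \cite{RYZ}. In that regime the aim is to show that the drift does not contribute to the limit.
\end{itemize}
We are not aware of a large deviation principle for the law of the trajectory, or of a support theorem, for degenerate diffusions with general Sobolev or $BV$ drift.

To define the rate function we measure sets of paths by means of plans with bounded density. This device is taken from the test plans of \cite{AGS}; see also \cite{DCP} for distances defined by measurable metrics. A probability measure $\pi$ on $\C$ is an \emph{admissible plan} if its time marginals have densities $\rho_t$ with
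\[
\sup_{t}\|\rho_t\|_{L^\infty}<\infty,\qquad \rho_0\le C\bar p\quad\text{for some constant }C.
\]
Let $\B_r(\gamma)$ and $\Bc_r(\gamma)$ be the open and the closed ball in $\C$. We set
\begin{equation}\label{rate}
\begin{gathered}
\A(\gamma,r):=\inf\Big\{\int S\,\de\pi:\ \pi\text{ admissible},\ \pi(\Bc_r(\gamma))=1\Big\},\\
I(\gamma):=\sup_{r>0}\A(\gamma,r).
\end{gathered}
\end{equation}
Equivalently, $I$ is the largest lower semicontinuous functional such that $I\le S$ $\pi$-a.e.\ for every admissible plan $\pi$ (Lemma \ref{envelope}). It does not depend on the representative of $b$, and for Lipschitz drifts it is the classical rate function. Our main result is the following.

\begin{thm}\label{main}
Assume \ref{A1}--\ref{A4} and let $(X^\e)$ be a family of regular solutions. Then $I$ has compact sublevel sets and, for every Borel set $E\subset\C$,
\[
-\inf_{E^\circ}I\le\liminf_{\e\to0}\e\log\PP(X^\e\in E)\le\limsup_{\e\to0}\e\log\PP(X^\e\in E)\le-\inf_{\overline E}I.
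\]
\end{thm}

\subsection{The support theorem and the Langevin equation}
The estimates behind Theorem \ref{main} hold for each fixed $\e$, and they also identify the support.

\begin{thm}\label{support}
Under the assumptions of Theorem \ref{main}, for every $\e\in(0,1]$ the support of the law of $X^\e$ is the closure of $\{I<\infty\}$.
\end{thm}

Under \ref{A1}--\ref{A4} the equation need not be well posed from a given point, which is why the initial datum is random. This restriction disappears for the Langevin equation
\begin{equation}\label{langevin}\tag{L}
\de x_t=v_t\,\de t,\qquad \de v_t=\big(F(t,x_t)-\lambda v_t\big)\de t+\sqrt\e\,\de W_t
\end{equation}
in $\R^n\times\R^n$, with $\lambda\ge0$ and $F$ bounded and Borel. By Girsanov's theorem, \eqref{langevin} has a weak solution from every point $z$, and its law $P^\e_z$ is unique. We call $x\in H^2((0,T);\R^n)$ a \emph{Lebesgue curve} if $x_t$ is a Lebesgue point of $F(t,\cdot)$ for a.e.\ $t$, and we denote by $F^*$ the Lebesgue value. Define
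\[
J(\gamma):=\inf\liminf_{j\to\infty}\frac12\int_0^T\big|\ddot x^j_t+\lambda\dot x^j_t-F^*(t,x^j_t)\big|^2\de t,
\]
where the infimum runs over all sequences of Lebesgue curves such that $(x^j,\dot x^j)\to\gamma$ uniformly.

\begin{thm}\label{thmL}
For every bounded Borel $F$ and every $z\in\R^{2n}$, the laws $P^\e_z$ satisfy the large deviation principle in $C([0,T];\R^{2n})$. The rate function has compact sublevel sets, and it equals $J(\gamma)$ if $\gamma_0=z$ and $\infty$ otherwise.
\end{thm}

The proofs compare \eqref{sde} with the control system in \eqref{action} at the level of densities. For the upper bound we condition $X^\e$ to stay in a tube and rewrite the diffusion as an additional control. An entropy balance, the one behind the fluid dynamic formulation of the Schr\"odinger problem \cite{CGP,GLR}, shows that this raises the cost by a vanishing amount.

For the lower bound one cannot steer the process along a given path, because errors in the directions without noise cannot be corrected. We show instead that weak limits of the logarithm of the density are subsolutions of a Hamilton--Jacobi equation, an idea used for small time asymptotics in \cite{No,Ra}, and we test them against admissible plans.

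Both steps involve functions which are merely bounded. They are justified by a single approximation result, Proposition \ref{approx}. It combines the commutator estimate of \cite{Am} for $b_0$ with a commutator estimate in divergence form for $\sigma\beta$. The latter, and its use to show that distributional solutions have square integrable derivatives, are adapted from Bonicatto, Ciampa and Crippa \cite[Lemma 2.4 and Theorem 4.1]{BCC}, who treat uniformly elliptic diffusions.

\subsection{Structure of the paper}
Section 2 contains the commutator estimates and the resulting chain rule. In Section 3 we construct regular solutions and study the functional $I$. The three theorems are proved in Section 4.

Assumptions \ref{A1}--\ref{A4} are in force throughout. We write $\iint$ for integrals in $\de x\,\de t$, and we set
\[
\ns f:=\sigma^T\nabla f,\qquad \ds g:=\dive(\sigma g),\qquad\Ds:=\ds\ns,\qquad c:=(\dive\sigma_k)_{k\le m}.
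\]
With $\nu=\e/2$, the generator of \eqref{sde} is
\begin{equation}\label{gen}
\mathcal L=b\cdot\nabla+\nu\Ds-\nu\,c\cdot\ns.
\end{equation}

\section{Commutator estimates}
A \emph{kernel} is a nonnegative function $\eta\in C_c^\infty(B_1)$ with integral one. We denote by $J_\delta$ the convolution in $x$ with $\delta^{-d}\eta(\cdot/\delta)$.

\subsection{Commutator estimates in $L^1$}
Let $\nabla b_0$ be the density of the absolutely continuous part of the spatial derivative of $b_0$. Write the singular part as $M\mu$, where $\mu=|D^sb_0(t,\cdot)|\,\de t$ and $|M|=1$. Since $\dive b_0\in L^1_\loc$, we have $\dive b_0=\tr\nabla b_0$ and $\tr M=0$ $\mu$-a.e. For a matrix $A$ we set
\[
\Lambda(A,\eta):=\int|Az\cdot\nabla\eta(z)|\,\de z.
\]
The next two lemmas are forms of Ambrosio's estimate and of Alberti's lemma, see \cite{Am,AC}. We prove them in the form we need.

\begin{lem}\label{commBV}
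Let $f\in L^\infty(Q)$ satisfy $|f|\le\chi$ for some $\chi\in C_c(Q)$, and let $r_\delta:=\dive(b_0J_\delta f)-J_\delta\dive(b_0f)$. Then
\[
\limsup_{\delta\to0}\|r_\delta\|_{L^1(Q)}\le\int\chi\,\Lambda(M,\eta)\,\de\mu.
\]
\end{lem}
\begin{proof}
Omitting the time variable, we have
\[
r_\delta(x)=\dive b_0(x)\,J_\delta f(x)+\int f(x-\delta z)\,\frac{b_0(x)-b_0(x-\delta z)}{\delta}\cdot\nabla\eta(z)\,\de z.
\]
The difference quotient is the average over $s\in(0,1)$ of the translates by $s\delta z$ of the measure $(Db_0)z$. We split it into the contributions of $\nabla b_0$ and of $M\mu$.

The first one converges in $L^1_\loc$ to $(\nabla b_0)z$. Since $\int z_j\partial_i\eta\,\de z=-\delta_{ij}$, the corresponding part of $r_\delta$, together with the term $\dive b_0\,J_\delta f$, converges in $L^1$ to $f(\dive b_0-\tr\nabla b_0)=0$. The remaining part has $L^1$ norm at most
\[
\int_{B_1}\int_0^1\int_Q\chi\big(t,y-(1-s)\delta z\big)\,|M(t,y)z\cdot\nabla\eta(z)|\,\de\mu(t,y)\,\de s\,\de z,
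\]
and we conclude by the continuity of $\chi$.
\end{proof}

\begin{lem}\label{kernels}
For every compact $K\subset Q$ and every $\kappa>0$ there are finitely many kernels $\eta^j$ and smooth functions $\chi_j\ge0$ on $Q$ such that $\sum_j\chi_j=1$ and
\[
\sum_j\int_K\chi_j\,\Lambda(M,\eta^j)\,\de\mu<\kappa.
\]
\end{lem}
\begin{proof}
Let $\tr A=0$ and let $\eta$ be a kernel. The function $\tilde\eta(z)=R^{-1}\int_0^R\eta(e^{sA}z)\,\de s$ has integral one and satisfies $Az\cdot\nabla\tilde\eta=R^{-1}(\eta(e^{RA}z)-\eta(z))$. Hence $\Lambda(A,\tilde\eta)\le2/R$. A dilation turns $\tilde\eta$ into a kernel without changing $\Lambda$.

The trace-free matrices of norm one form a compact set. So, given $\kappa'>0$, there are finitely many kernels $\eta^j$ and disjoint Borel sets $E_j$, covering $\mu$-almost all of $K$, such that $\Lambda(M,\eta^j)<\kappa'$ on $E_j$. Choose compact sets $K_j\subset E_j$ and a smooth partition of unity with $\chi_j=1$ on $K_j$. The sum in the statement is then at most
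\[
\kappa'\mu(K)+\max_j\|\nabla\eta^j\|_{L^1}\,\mu\big(K\setminus\textstyle\bigcup_jK_j\big).
\]
It suffices to choose first $\kappa'$ and then the sets $K_j$.
\end{proof}

\subsection{Commutator estimates along the noise}
We recall Friedrichs' lemma. Let $P,P'$ be first order differential operators whose coefficients are bounded with all their derivatives. Then
\begin{equation}\label{friedrichs}
[J_\delta,P]\to0\quad\text{and}\quad[[J_\delta,P],P']\to0\qquad\text{strongly on }L^2(\R^d).
\end{equation}
Indeed, the symbols $\hat\eta(\delta\xi)$ are bounded in $S^0$, so both families are uniformly bounded on $L^2$ by the symbolic calculus \cite[Section 18.1]{Ho}, and they converge to zero on $C_c^\infty$.

\begin{lem}\label{commnoise}
Let $f\in L^\infty(Q)$ and $g\in L^2(Q;\R^m)$ have compact support. Each of the distributions
\[
J_\delta\ds g-\ds J_\delta g,\qquad \ds(\beta J_\delta f)-J_\delta\ds(\beta f),\qquad[J_\delta,\Ds]f
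\]
can be written as $\ds G_\delta+H_\delta$ with $G_\delta,H_\delta\to0$ in $L^2(Q)$. The functions $G_\delta,H_\delta$ are supported within distance $\delta$ of the supports of $f$ and $g$.
\end{lem}
\begin{proof}
Let $Y_k=\sigma_k\cdot\nabla$ and $Z_k=\dive(\sigma_k\,\cdot)=Y_k+c_k$. The first distribution is $\sum_k[J_\delta,Z_k]g_k$. The second is
\[
\ds\big(\beta J_\delta f-J_\delta(\beta f)\big)-\sum_k[J_\delta,Z_k](\beta_kf),
\]
and both $\beta J_\delta f$ and $J_\delta(\beta f)$ tend to $\beta f$ in $L^2(Q)$. For the third we use $\Ds=\sum_kZ_kY_k$ and
\[
[J_\delta,Z_kY_k]=Z_k\big([J_\delta,Y_k]+[J_\delta,Z_k]\big)-c_k[J_\delta,Z_k]+[[J_\delta,Z_k],Y_k].
\]
In all three cases the claim follows from \eqref{friedrichs} and dominated convergence in time.
\end{proof}

\subsection{Approximation and parabolic regularity}
For $\nu\ge0$ we consider the equation
\begin{equation}\label{fp}\tag{FP}
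\partial_tf+\dive(bf)-\nu\Ds f=\ds g+h.
\end{equation}

\begin{defn}
Let $U\subset Q$ be relatively open. A \emph{solution} of \eqref{fp} in $U$ is a triple $(f,g,h)$, with $f$ bounded and Borel, $g\in L^2_\loc(U;\R^m)$ and $h\in L^1_\loc(U)$, such that for all $\zeta\in C_c^\infty(U)$ and all $t\in[0,T]$
\[
\Big[\int f\zeta\,\de x\Big]_0^t=\int_0^t\!\!\int f(\partial_t\zeta+b\cdot\nabla\zeta+\nu\Ds\zeta)-g\cdot\ns\zeta+h\zeta.
\]
We denote by $\mathcal T(U)$ the set of functions in $W^{1,1}((0,T);C^2_b(\R^d))$ with compact support in $U$.
\end{defn}

If $\chi$ is smooth, then $(\chi f,g^\chi,h^\chi)$ is again a solution, where
\begin{equation}\label{cutoff}
g^\chi=\chi g-2\nu f\ns\chi,\qquad h^\chi=\chi h-g\cdot\ns\chi+f(\partial_t\chi+b\cdot\nabla\chi+\nu\Ds\chi).
\end{equation}

\begin{prop}\label{approx}
Let $\nu\ge0$, and let $(f,g,h)$ be a solution in $Q$ which vanishes outside a compact subset of $U$. Then there are solutions $(f_n,g_n,h_n)$, supported in a fixed compact subset of $U$, such that $f_n\in\mathcal T(U)$, $|f_n|\le2\sup|f|$, and
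\[
f_n\to f\ \text{ and }\ h_n\to h\ \text{ in }L^1(Q),\qquad g_n\to g\ \text{ in }L^2(Q).
\]
Moreover $f_n(t)\to f(t)$ in $L^1(\R^d)$ for $t=0,T$, and $f_n\ge0$ if $f\ge0$.
\end{prop}
\begin{proof}
Fix $\kappa>0$ and a function $\chi_0\in C_c(U;[0,1])$ equal to one on the support of $f$. Apply Lemma \ref{kernels} with $K=\supp\chi_0$. Let $J^j_\delta$ be the convolution associated with $\eta^j$, and define
\[
f_\delta:=\sum_jJ^j_\delta(\chi_jf).
\]
We apply $J^j_\delta$ to the equation for $\chi_jf$ and sum over $j$. The expressions \eqref{cutoff} are linear in $\chi$, so $\sum_jg^{\chi_j}=g$ and $\sum_jh^{\chi_j}=h$. By Lemma \ref{commnoise}, $f_\delta$ solves \eqref{fp} with right hand side
\[
\ds g_\delta+\tilde h_\delta+\sum_jr^j_\delta,\qquad g_\delta\to g\text{ in }L^2,\quad\tilde h_\delta\to h\text{ in }L^1,
\]
where $r^j_\delta$ is the commutator of Lemma \ref{commBV} for $\chi_jf$ and $\eta^j$. Since $|\chi_jf|\le\chi_0\chi_j\sup|f|$, that lemma gives
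\[
\limsup_{\delta\to0}\sum_j\|r^j_\delta\|_{L^1}\le\kappa\sup|f|.
\]
For small $\delta$, the mollified equations show that $f_\delta\in\mathcal T(U)$, and the continuity of the $\chi_j$ gives $|f_\delta|\le2\sup|f|$. Also $f_\delta(t)\to f(t)$ in $L^1$ for every $t$. We conclude by taking $\kappa=1/n$ and then $\delta$ small depending on $n$.
\end{proof}

\begin{prop}\label{chain}
Let $\nu>0$ and let $(f,g,h)$ be a solution in $U$. Then $\ns f\in L^2_\loc(U)$, and for every $\Phi\in C^2(\R)$ and $\zeta\in\mathcal T(U)$
\begin{equation}\label{chainrule}
\begin{split}
\Big[\int\Phi(f)\zeta\,\de x\Big]_0^T=\iint&\Phi(f)(\partial_t\zeta+b\cdot\nabla\zeta)+\big(\Phi(f)-f\Phi'(f)\big)\zeta\dive b\\
&+h\,\Phi'(f)\zeta-(\nu\ns f+g)\cdot\ns\big(\Phi'(f)\zeta\big).
\end{split}
\end{equation}
\end{prop}
\begin{proof}
By \eqref{cutoff} we may assume that the solution has compact support in $U$. Let $(f_n,g_n,h_n)$ be given by Proposition \ref{approx}. These triples and their differences satisfy \eqref{chainrule}, as one sees by multiplying the equation by $\Phi'(f_n)\zeta$ and integrating by parts. For $w=f_n-f_l$, $\Phi(s)=s^2/2$ and $\zeta=1$ near the supports, this gives
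\begin{align*}
\nu\|\ns w\|_{L^2}^2\le{}&\frac12\|w(0)\|_{L^2}^2+\frac12\iint w^2|\dive b|+\|w\|_{L^\infty}\|h_n-h_l\|_{L^1}\\
&+\|g_n-g_l\|_{L^2}\|\ns w\|_{L^2}.
\end{align*}
The functions $w$ are uniformly bounded and tend to zero in measure as $n,l\to\infty$. Hence $\ns f_n$ is a Cauchy sequence in $L^2$, and its limit is $\ns f$. We can now pass to the limit in each term of \eqref{chainrule}.
\end{proof}

\section{Regular solutions and the relaxed action}

\subsection{Tightness and existence}
\begin{lem}\label{tight}
For every $a>0$ there is a compact set $\mathcal K_a\subset\C$, depending only on $a$, $T$, $\ell$, $\sigma$ and $\supp\bar p$, such that every weak solution with $\e\le1$ satisfies $\PP(X^\e\notin\mathcal K_a)\le e^{-a/\e}$.
\end{lem}
\begin{proof}
Let $N_t=\sqrt\e\int_0^t\sigma(X^\e_s)\,\de W_s$ be the It\^o integral. By the exponential martingale inequality, the oscillation of $N$ on an interval of length $T2^{-j}$ exceeds $A2^{-j/4}$ with probability at most $2d\exp(-A^22^{j/2}/(C\e))$. Sum over all dyadic intervals and take $A$ large. Then, outside an event of probability $e^{-a/\e}$, the norm of $N$ in $C^{1/4}$ is bounded by a constant depending on $a$.

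Outside this event, \ref{A3} and Gronwall's lemma bound $X^\e$, and therefore
\[
|X^\e_t-X^\e_s|\le C_a\Big(\int_s^t\ell+|t-s|^{1/4}\Big).
\]
The claim follows from the Arzel\`a--Ascoli theorem.
\end{proof}

\begin{prop}\label{existence}
There exists a family of regular solutions.
\end{prop}
\begin{proof}
The argument is the standard one, compare \cite{F08}. Let $b_n=\chi(\cdot/n)J_{1/n}b$, where $\chi\in C_c^\infty(\R^d;[0,1])$ equals one near the origin. Then $b_n\to b$ in $L^1_\loc$, the $b_n$ satisfy \ref{A3} with $2\ell$, and
\[
\dive b_n\ge-\|(\dive b(t))^-\|_{L^\infty}-C\ell(t).
\]
The forward equation for the drift $b_n$ has coefficients which are smooth in $x$, and its zero order coefficient is $-\dive b_n+\nu\ds c$. The maximum principle thus bounds the densities by a constant $C_0$ independent of $n$ and $\e$.

By Lemma \ref{tight} the laws are tight, and the density bound passes to their limit points. It also allows us to replace $b_n$ and $b$ in the martingale problem by a continuous field close to $b$ in $L^1_\loc$, with a uniformly small error. Hence every limit point solves the martingale problem for \eqref{gen}.
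\end{proof}

\subsection{Admissible plans}
When $S(\omega)<\infty$, the optimal control in \eqref{action} is $u^\omega_t=\sigma(\omega_t)^\dagger(\dot\omega_t-b(t,\omega_t))$, where $\dagger$ denotes the pseudoinverse. In particular $S$ is Borel. By Fubini's theorem, changing $b$ on a negligible set changes $S$ only on a set which is negligible for every admissible plan.

\begin{lem}\label{envelope}
$I$ is the largest lower semicontinuous functional such that $I\le S$ $\pi$-a.e.\ for every admissible plan $\pi$.
\end{lem}
\begin{proof}
If $\|\gamma'-\gamma\|_\infty\le r$, then $I(\gamma')\ge\A(\gamma',r)\ge\A(\gamma,2r)$. So $I$ is lower semicontinuous.

Suppose that $E=\{S\le a<I\}$ has positive measure for an admissible $\pi$, and take $\gamma\in E$ in the support of $\pi|_E$. The normalized restriction of $\pi$ to $E\cap\Bc_r(\gamma)$ is admissible for every $r$. Thus $I(\gamma)\le a$, a contradiction.

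Finally, any other functional $I'$ with the two properties satisfies $\inf_{\Bc_r(\gamma)}I'\le\A(\gamma,r)$. Letting $r\to0$ gives $I'\le I$.
\end{proof}

We use the superposition principle \cite[Theorem 3.4]{AC} in the following form. Let $\rho_t$ be a weakly continuous curve of probability densities which solves $\partial_t\rho+\dive(w\rho)=0$, with $w\rho\in L^1(Q)$. Then the $\rho_t$ are the time marginals of a probability measure on $\C$ concentrated on solutions of $\dot\omega=w(t,\omega)$.

\begin{lem}\label{euler}
$\A(\gamma,r)$ is the infimum of $\frac12\iint|u|^2\rho$ over the pairs $(\rho,u)$ such that
\begin{enumerate}[label={\rm(\roman*)}]
\item the $\rho_t$ are uniformly bounded probability densities, $\rho_t$ vanishes outside $\{|x-\gamma_t|\le r\}$, and $\rho_0\le C\bar p$ for some $C$;
\item $u\in L^2(\rho)$, and $(\rho,-u\rho,0)$ solves \eqref{fp} in $Q$ with $\nu=0$.
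\end{enumerate}
\end{lem}
\begin{proof}
Given a plan with $\int S\,\de\pi<\infty$, let $u(t,x)$ be the conditional expectation of $u^\omega_t$ given $\omega_t=x$. Then (ii) holds, and $\frac12\iint|u|^2\rho\le\int S\,\de\pi$ by Jensen's inequality.

Conversely, apply the superposition principle with $w=b+\sigma u$. The resulting plan is admissible and satisfies $\int S\,\de\pi\le\frac12\iint|u|^2\rho$. Almost every path satisfies $|\omega_t-\gamma_t|\le r$ at all rational times, and hence lies in $\Bc_r(\gamma)$.
\end{proof}

\subsection{Further comments and remarks}
\begin{itemize}
\item Let $b\in L^1((0,T);\mathrm{Lip})$. Then $S$ is lower semicontinuous, and applying the control $u^\gamma$ to initial points near $\gamma_0$ produces admissible plans. Hence $I=S$ on paths starting in $\supp\bar p$, and $I=\infty$ elsewhere.

\item The lower bound on the divergence in \ref{A2} cannot be dropped. Take $d\ge2$, $\sigma=\mathrm{Id}$, $b=-x/|x|\in W^{1,1}_\loc$, and $\bar p$ uniform on $B_1$. Paths which avoid the origin for a.e.\ $t$ satisfy $S(\omega)\ge T/2+|\omega_T|-|\omega_0|$, so $I(0)\ge T/2$. On the other hand, It\^o's formula for $|X^\e|$ shows that solutions starting in $B_{r/2}$ remain in $B_r$ with probability tending to one.

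\item The relaxation is not determined by the values of the drift near the path. Consider \eqref{langevin} with $n=1$ and the constant path $\gamma=0$. For $F=-\sgn x$, the small oscillations solving $\ddot x=-\sgn x$ give $J(0)=0$. For $F=\sgn x$, expand the square and use $\int\ddot x\sgn x\le2\|\dot x\|_\infty$ and $\int\dot x\sgn x\le2\|x\|_\infty$. This gives $J(0)\ge T/2$, and small nonzero constant curves give equality.

\item We use that the term $\nu c\cdot\ns$ in \eqref{gen} acts along the noise. We make no claim about the It\^o form of the equation when it differs from the Stratonovich form.
\end{itemize}

\section{The Large Deviation Theorems}
We fix a family of regular solutions and estimate the probability of a tube from both sides. As before, $\nu=\e/2$.

\subsection{The upper bound}
\begin{prop}\label{upper}
For every $r>0$ there is a constant $C$ such that, for all $\gamma\in\C$ and $\e\in(0,1]$,
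\[
\A(\gamma,r)\le(1+\e)\,\e\log\frac1{\PP(X^\e\in\Bc_r(\gamma))}+C\e.
\]
\end{prop}
\begin{proof}
Let $G=\{X^\e\in\Bc_r(\gamma)\}$. We may assume that $\PP(G)>0$. Let $\rho_t$ be the density of $X^\e_t$ under $\PP(\,\cdot\mid G)$. It is weakly continuous in $t$, and it satisfies (i) of Lemma \ref{euler} because $\rho\le C_0/\PP(G)$ and $\rho_0\le\bar p/\PP(G)$. Set
\[
H:=\int\rho_0\log\frac{\rho_0}{\bar p}\ge0,\qquad K:=\e\Big(\log\frac1{\PP(G)}-H\Big).
\]
Norms and scalar products without subscript are those of $L^2(\rho\,\de x\,\de t)$.

\smallskip
\emph{Step 1: the conditioned equation.} We argue by duality, as in \cite{DG}. For $\zeta\in C_c^\infty(Q)$ let
\[
N^\zeta:=\zeta(T,X^\e_T)-\zeta(0,X^\e_0)-\int_0^T(\partial_t+\mathcal L)\zeta(t,X^\e_t)\,\de t=\sqrt\e\int_0^T\ns\zeta(t,X^\e_t)\cdot\de W_t.
\]
The random variable
\[
D=\frac{\rho_0}{\bar p}(X^\e_0)\exp\Big(\frac{N^\zeta}\e-\frac1{2\e}\int_0^T|\ns\zeta(t,X^\e_t)|^2\de t\Big)
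\]
has expectation one. Jensen's inequality gives $\E[\log D\mid G]\le\log(1/\PP(G))$, that is,
\[
\E[N^\zeta\mid G]\le K+\tfrac12\|\ns\zeta\|^2.
\]
The left hand side is linear in $\zeta$, so it is bounded by $\sqrt{2K}\,\|\ns\zeta\|$. By the Riesz theorem there is $u\in L^2(\rho)$ with $\frac12\|u\|^2\le K$ and $\E[N^\zeta\mid G]=\langle u,\ns\zeta\rangle$ for all $\zeta$. In view of \eqref{gen}, the triple $(\rho,-v\rho,0)$ solves \eqref{fp} in $Q$, where $v:=u-\nu c$. Moreover,
\begin{equation}\label{vcost}
\tfrac12\|v\|^2\le(1+\nu)K+\nu T\|c\|_{L^\infty}^2.
\end{equation}

\smallskip
\emph{Step 2: the entropy balance.} Since $v\rho\in L^2(Q)$, Proposition \ref{chain} applies. We take $\zeta=1$ near the support of $\rho$ and, for $\theta\in(0,1)$ and $s\ge0$,
\[
\Phi_\theta(s)=(s+\theta)\log(s+\theta)-\theta\log\theta-s.
\]
We have $\Phi_\theta(0)=0$, $\Phi_\theta''(s)=1/(s+\theta)$ and $0\le s\Phi_\theta'(s)-\Phi_\theta(s)\le s$. Hence
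\begin{equation}\label{balance}
\iint\frac{\nu|\ns\rho|^2-\rho\,v\cdot\ns\rho}{\rho+\theta}\le\int\Phi_\theta(\rho_0)-\int\Phi_\theta(\rho_T)+\|(\dive b)^-\|_{L^1L^\infty}.
\end{equation}
As $\theta\to0$,
\[
\int\Phi_\theta(\rho_0)-\int\Phi_\theta(\rho_T)\ \to\ \int\rho_0\log\rho_0-\int\rho_T\log\rho_T\le H+\log\|\bar p\|_{L^\infty}+\log|B_r|.
\]
By Young's inequality, \eqref{balance} bounds $\iint|\ns\rho|^2/(\rho+\theta)$ uniformly as $\theta\to0$. Thus $\ns\rho=\rho\,\xi$ for some $\xi\in L^2(\rho)$. Passing to the limit in \eqref{balance}, we find
\begin{equation}\label{fisher}
\nu\|\xi\|^2-\langle v,\xi\rangle\le H+C,
\end{equation}
where $C$ depends only on $r$, $\bar p$ and $b$.

\smallskip
\emph{Step 3: removing the noise.} Since $\Ds\rho=\ds(\rho\xi)$, the pair $(\rho,v-\nu\xi)$ satisfies (ii) of Lemma \ref{euler}. By \eqref{fisher},
\[
\A(\gamma,r)\le\tfrac12\|v-\nu\xi\|^2\le\tfrac12\|v\|^2+\nu\big(\nu\|\xi\|^2-\langle v,\xi\rangle\big)\le\tfrac12\|v\|^2+\nu(H+C).
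\]
We conclude by \eqref{vcost}, because $(1+\nu)K+\nu H\le(1+\e)\,\e\log(1/\PP(G))$.
\end{proof}

\subsection{The lower bound}
\begin{prop}\label{lower}
Let $0<r<R$ and $\A(\gamma,r)<a<\infty$. Then
\[
\inf_{0<\e\le1}e^{a/\e}\,\PP(X^\e\in\B_R(\gamma))>0.
\]
\end{prop}
\begin{proof}
Suppose instead that there are $\e_n\in(0,1]$ with
\begin{equation}\label{contra}
\PP(X^{\e_n}\in\B_R(\gamma))\le e^{-2n-a/\e_n}.
\end{equation}

\emph{Step 1: the logarithmic transform.} Let $U=\{(t,x)\in Q:|x-\gamma_t|<R\}$, and let $\tau_n$ be the first time at which $(t,X^{\e_n}_t)\notin U$. Let $p_n(t)$ be the density of the law of $X^{\e_n}_t$ restricted to the event $\{\tau_n>t\}$. Then $0\le p_n\le C_0$, we have $p_n(0)=\bar p$ on $B_R(\gamma_0)$, and $\int p_n(T)$ is the probability in \eqref{contra}. Test functions in $C_c^\infty(U)$ vanish at the exit point. So It\^o's formula shows that $(p_n,\nu_ncp_n,0)$ solves \eqref{fp} in $U$, with $\nu_n=\e_n/2$. Define
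\[
L_n:=n+\frac a{\e_n},\qquad\theta_n:=e^{-L_n},\qquad\phi_n:=-\frac{\log(p_n+\theta_n)}{L_n},\qquad q_n:=\frac{p_n}{p_n+\theta_n}.
\]
The functions $\phi_n$ are uniformly bounded, and $\phi_n(0)\to\mathbf 1_{\{\bar p=0\}}$ a.e.\ on $B_R(\gamma_0)$. By \eqref{contra},
\[
\int|1-\phi_n(T)|=\frac1{L_n}\int\log\Big(1+\frac{p_n(T)}{\theta_n}\Big)\le\frac{e^{-n}}{L_n}\to0.
\]
We apply Proposition \ref{chain} with $\Phi(s)=-L_n^{-1}\log(s+\theta_n)$ for $s\ge0$. Since $\Phi''=L_n(\Phi')^2$ and $p_n\Phi'(p_n)=-q_n/L_n$, we obtain for $\zeta\in\mathcal T(U)$
\begin{equation}\label{hj}
\begin{split}
\Big[\int\phi_n\zeta\Big]_0^T+\nu_nL_n\iint\zeta|\ns\phi_n|^2={}&\iint\phi_n\big(\partial_t\zeta+\dive(b\zeta)\big)\\
&+\nu_n\iint\ns\phi_n\cdot(q_n\zeta c-\ns\zeta)\\
&+\frac1{L_n}\iint q_n(\zeta\dive b+\nu_nc\cdot\ns\zeta).
\end{split}
\end{equation}

\smallskip
\emph{Step 2: the limit is a subsolution.} Take $\zeta=\chi^2$ with $\chi\in C_c^\infty(U)$. Then $|q_n\zeta c-\ns\zeta|\le C|\chi|$, and Young's inequality gives
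\[
\nu_nL_n\iint\chi^2|\ns\phi_n|^2\le C_\chi.
\]
We have $\nu_nL_n\ge a/2$ and $\nu_n/L_n\to0$. Hence $\ns\phi_n$ is bounded in $L^2_\loc(U)$, and $\nu_n\ns\phi_n\to0$ in $L^2_\loc(U)$. Along a subsequence, $\phi_n\to\phi$ weakly-$*$ in $L^\infty(U)$ and $\ns\phi_n\to\ns\phi$ weakly in $L^2_\loc(U)$. The last two integrals in \eqref{hj}, with their prefactors, tend to zero. By lower semicontinuity, every nonnegative $\zeta\in\mathcal T(U)$ satisfies
\begin{equation}\label{sub}
\int\zeta(T)-\int_{\{\bar p=0\}}\zeta(0)+\frac a2\iint\zeta|\ns\phi|^2\le\iint\phi\,\big(\partial_t\zeta+\dive(b\zeta)\big).
\end{equation}

\smallskip
\emph{Step 3: testing with a plan.} By Lemma \ref{euler} there is a pair $(\rho,u)$ satisfying (i) and (ii), with $\frac12\iint|u|^2\rho<a$. Since $r<R$, its support is a compact subset of $U$. Let $(\rho^j,g^j,h^j)$ be the approximations of $(\rho,-u\rho,0)$ given by Proposition \ref{approx} with $\nu=0$, and take $\zeta=\rho^j$ in \eqref{sub}. The right hand side equals
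\[
\iint\phi\,(\ds g^j+h^j)=\iint-g^j\cdot\ns\phi+\phi\,h^j.
\]
To justify the integration by parts, note that $\ds g^j\in L^1$ by the equation for $\rho^j$. One can therefore replace $\phi$ by $J_\delta\phi$, which converges to $\phi$ boundedly and a.e., while $\ns J_\delta\phi\to\ns\phi$ in $L^2_\loc(U)$ by \eqref{friedrichs}.

We now let $j\to\infty$. Since $\int\rho_T=1$ and $\rho_0$ vanishes on $\{\bar p=0\}$, we get
\[
1+\frac a2\iint\rho|\ns\phi|^2\le\iint\rho\,u\cdot\ns\phi\le\frac a2\iint\rho|\ns\phi|^2+\frac1{2a}\iint|u|^2\rho.
\]
Thus $\frac12\iint|u|^2\rho\ge a$, a contradiction.
\end{proof}

\subsection{Large deviations and support}
We use the following criterion \cite[Theorem 4.1.11 and Lemma 1.2.18]{DZ}. Let $(P^\e)$ be an exponentially tight family of probability measures on $\C$ such that, for every $\gamma$,
\begin{equation}\label{local}
\lim_{r\to0}\liminf_{\e\to0}\big(-\e\log P^\e(\B_r(\gamma))\big)=\lim_{r\to0}\limsup_{\e\to0}\big(-\e\log P^\e(\B_r(\gamma))\big).
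\end{equation}
Then $(P^\e)$ satisfies the large deviation principle, the rate function is the common value in \eqref{local}, and its sublevel sets are compact.

\begin{proof}[Proof of Theorem \ref{main}]
By Propositions \ref{upper} and \ref{lower}, the lower and the upper limit of $-\e\log\PP(X^\e\in\B_r(\gamma))$ lie between $\A(\gamma,r)$ and $\A(\gamma,r/2)$. So \eqref{local} holds with common value $I(\gamma)$. Exponential tightness is Lemma \ref{tight}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{support}]
If $I(\gamma)<\infty$, Proposition \ref{lower} shows that every ball centred at $\gamma$ has positive probability. Conversely, let $\gamma$ belong to the support and let $r>0$. Proposition \ref{upper} gives $\A(\gamma,r)<\infty$, so there is an admissible plan on $\Bc_r(\gamma)$ with finite action. By Lemma \ref{envelope}, $I$ is finite almost everywhere for this plan. Hence $\Bc_r(\gamma)$ meets $\{I<\infty\}$.
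\end{proof}

\subsection{Extension to deterministic initial data}
\begin{proof}[Proof of Theorem \ref{thmL}]
We may assume that $F=F^*$ at all Lebesgue points. Equation \eqref{langevin} has the form \eqref{sde} with $d=2n$ and
\[
b_0=(v,-\lambda v),\qquad\sigma=(0,\mathrm{Id})^T,\qquad\beta=F,\qquad\dive b=-\lambda n.
\]
Let $\bar p$ be uniform on $B_1(z)$, so that \ref{A1}--\ref{A4} hold. By Proposition \ref{existence} and uniqueness in law, the measures $P^\e:=\int P^\e_{z'}\,\bar p(z')\,\de z'$ are the laws of regular solutions. Thus they satisfy \eqref{local} with value $I(\gamma)$. Fix a path $\gamma$ with $\gamma_0=z$.

\smallskip
\emph{Step 1: $I(\gamma)=J(\gamma)$.} The position marginals of an admissible plan are absolutely continuous. So almost every path of finite action has the form $(x,\dot x)$ with $x$ a Lebesgue curve, and on such paths $J\le S$. Since $J$ is lower semicontinuous, Lemma \ref{envelope} gives $J\le I$.

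Conversely, let $x$ be a Lebesgue curve such that $\omega=(x,\dot x)$ starts in $B_1(z)$. Let $\pi_\delta$ be the law of the path $t\mapsto\omega_t+(y+tw,w)$, where $(y,w)$ is uniform on $B_\delta\subset\R^{2n}$. For small $\delta$ this plan is admissible, because $(y,w)\mapsto(y+tw,w)$ preserves volume. The density of $y+tw$ is bounded by $C\delta^{-n}$ and supported in $B_{C\delta}$. By the Lebesgue point property and dominated convergence, $\int S\,\de\pi_\delta\to S(\omega)$. Hence $I(\omega)\le S(\omega)$, and the lower semicontinuity of $I$ gives $I(\gamma)\le J(\gamma)$.

\smallskip
\emph{Step 2: changing the initial point.} We use a coupling by change of measure, as in \cite{GW}. Let $0<\tau<\min(1,T)$ and $|z_1-z_2|\le\tau^2$. Let $\psi$ be the cubic polynomial on $[0,\tau]$ such that $(\psi,\dot\psi)$ equals $z_2-z_1$ at time $0$ and vanishes at time $\tau$, and extend $\psi$ by zero. Then $|\psi|+|\dot\psi|\le C\tau$ and $|\ddot\psi|\le C$.

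If $(x,v)$ solves \eqref{langevin} from $z_1$, then $(x+\psi,v+\dot\psi)$ solves it from $z_2$ with the additional force
\[
\ddot\psi_t+\lambda\dot\psi_t+F(t,x_t)-F(t,x_t+\psi_t).
\]
This force is bounded by a constant and vanishes for $t>\tau$. Girsanov's theorem and H\"older's inequality give, for every $q>1$ and $r>0$,
\[
P^\e_{z_2}(\B_r(\gamma))^q\le e^{C_q\tau/\e}\,P^\e_{z_1}(\B_{r+C\tau}(\gamma)).
\]
We take one of the two points equal to $z$ and integrate in the other over $B_{\tau^2}(z)$. With a larger constant $C$, this yields
\begin{align*}
P^\e(\B_{\tau^2}(\gamma))^q&\le e^{C_q\tau/\e}\,P^\e_z(\B_{C\tau}(\gamma)),\\
\tau^{4n}\,P^\e_z(\B_\tau(\gamma))^q&\le e^{C_q\tau/\e}\,P^\e(\B_{C\tau}(\gamma)).
\end{align*}
Let first $\e\to0$, then $\tau\to0$, and finally $q\to1$. We find that $P^\e_z$ satisfies \eqref{local} at $\gamma$ with value $I(\gamma)=J(\gamma)$.

\smallskip
At paths which do not start at $z$, both sides of \eqref{local} are infinite. The proof of Lemma \ref{tight} applies to deterministic initial data as well, so the family $(P^\e_z)$ is exponentially tight. The theorem follows from the criterion above.
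\end{proof}

\begin{thebibliography}{99}
\bibitem{Am} L. Ambrosio, \emph{Transport equation and Cauchy problem for $BV$ vector fields}, Invent. Math. 158 (2004), 227--260.
\bibitem{AC} L. Ambrosio, G. Crippa, \emph{Continuity equations and ODE flows with non-smooth velocity}, Proc. Roy. Soc. Edinburgh Sect. A 144 (2014), 1191--1244.
\bibitem{AGS} L. Ambrosio, N. Gigli, G. Savar\'e, \emph{Calculus and heat flow in metric measure spaces and applications to spaces with Ricci bounds from below}, Invent. Math. 195 (2014), 289--391.
\bibitem{BCC} P. Bonicatto, G. Ciampa, G. Crippa, \emph{A regularity result for the Fokker-Planck equation with non-smooth drift and diffusion}, arXiv preprint (2023).
\bibitem{BDE} M. Bou\'e, P. Dupuis, R. S. Ellis, \emph{Large deviations for small noise diffusions with discontinuous statistics}, Probab. Theory Related Fields 116 (2000), 125--149.
\bibitem{CGP} Y. Chen, T. T. Georgiou, M. Pavon, \emph{On the relation between optimal transport and Schr\"odinger bridges: a stochastic control viewpoint}, J. Optim. Theory Appl. 169 (2016), 671--691.
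\bibitem{CFZ} Z.-Q. Chen, S. Fang, T. Zhang, \emph{Small time asymptotics for Brownian motion with singular drift}, arXiv:1808.02326.
\bibitem{CS} T.-S. Chiang, S.-J. Sheu, \emph{Large deviation of diffusion processes with discontinuous drift and their occupation times}, Ann. Probab. 28 (2000), 140--165.
\bibitem{CF} A. Chiarini, M. Fischer, \emph{On large deviations for small noise It\^o processes}, arXiv:1212.3223.
\bibitem{DG} D. A. Dawson, J. G\"artner, \emph{Large deviations from the McKean--Vlasov limit for weakly interacting diffusions}, Stochastics 20 (1987), 247--308.
\bibitem{DCP} G. De Cecco, G. Palmieri, \emph{Integral distance on a Lipschitz Riemannian manifold}, Math. Z. 207 (1991), 223--243.
\bibitem{DZ} A. Dembo, O. Zeitouni, \emph{Large deviations techniques and applications}, 2nd ed., Springer, 1998.
\bibitem{DPL} R. J. DiPerna, P.-L. Lions, \emph{Ordinary differential equations, transport theory and Sobolev spaces}, Invent. Math. 98 (1989), 511--547.
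\bibitem{FZ} J. Feng, G. Zhao, \emph{Diffusions with critical divergence-free drifts: Varadhan asymptotics and path-law singularity}, arXiv:2610.06341.
\bibitem{F08} A. Figalli, \emph{Existence and uniqueness of martingale solutions for SDEs with rough or degenerate coefficients}, J. Funct. Anal. 254 (2008), 109--153.
\bibitem{FW} M. I. Freidlin, A. D. Wentzell, \emph{Random perturbations of dynamical systems}, 3rd ed., Springer, 2012.
\bibitem{GLR} I. Gentil, C. L\'eonard, L. Ripani, \emph{About the analogy between optimal transport and minimal entropy}, Ann. Fac. Sci. Toulouse Math. 26 (2017), 569--600.
\bibitem{GW} A. Guillin, F.-Y. Wang, \emph{Degenerate Fokker--Planck equations: Bismut formula, gradient estimate and Harnack inequality}, J. Differential Equations 253 (2012), 20--40.
\bibitem{Ho} L. H\"ormander, \emph{The analysis of linear partial differential operators III}, Springer, 1985.
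\bibitem{LBL} C. Le Bris, P.-L. Lions, \emph{Existence and uniqueness of solutions to Fokker--Planck type equations with irregular coefficients}, Comm. Partial Differential Equations 33 (2008), 1272--1317.
\bibitem{No} J. R. Norris, \emph{Heat kernel asymptotics and the distance function in Lipschitz Riemannian manifolds}, Acta Math. 179 (1997), 79--103.
\bibitem{Ra} J. A. Ram\'irez, \emph{Short-time asymptotics in Dirichlet spaces}, Comm. Pure Appl. Math. 54 (2001), 259--293.
\bibitem{RYZ} C. Ren, S. Yang, T. Zhang, \emph{Small time asymptotics for kinetic SDEs with singular drift}, arXiv:2610.21396.
\bibitem{SV} D. W. Stroock, S. R. S. Varadhan, \emph{On the support of diffusion processes with applications to the strong maximum principle}, Proc. Sixth Berkeley Symp. Math. Statist. Probab., Vol. III (1972), 333--359.
\bibitem{Zh} X. Zhang, \emph{Well-posedness and large deviation for degenerate SDEs with Sobolev coefficients}, Rev. Mat. Iberoam. 29 (2013), 25--52.
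\end{thebibliography}

\end{document}
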